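\documentclass[11pt]{article}
\title{Unsatisfiable CNF-formulas by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$(k,s)$-CNF} is a conjunction of clauses, each on exactly $k$ distinct
variables, in which no variable is used by more than $s$ clauses. We give a short
proof of Gebauer's theorem that a $(k, 4 \cdot \frac{2^{k}}{k})$-CNF can be
unsatisfiable. The proof works for every $k \geq 1$.
\end{abstract}

\section{A short construction of unsatisfiable formulas}

\begin{theo} \label{theo:main}
An unsatisfiable $(k, 4 \cdot \frac{2^{k}}{k})$-CNF exists for every integer
$k \geq 1$.
\end{theo}
The order of magnitude cannot be improved, since Kratochv\'{i}l, Savick\'y and
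Tuza \cite{KST} proved that all $(k,\frac{2^{k}}{ek})$-CNFs are satisfiable.
For large $k$ the theorem is due to Gebauer \cite{G08}, whose argument is written
for powers of 2. Her shorter tree construction \cite[Section 3.1]{G12} gives the
constant 4 for powers of 2 and the constant 8 in general. Longer arguments give
the constant 2 for all large $k$ \cite[Section 3.2]{G12} and the optimal constant
$\frac{2}{e} + o(1)$ \cite{GST}. By an equivalence shown in \cite{GST}, the
theorem also follows from Doerr's analysis of a tenure game \cite{D}.

The proof below consists of a greedy choice of clauses and one repeated
operation. Both have precedents. The greedy step is the usual argument for
Kraft's inequality \cite{K}, versions of which are used to build trees in
\cite{G12, GST}. The operation corresponds to joining two copies of a tree under
a new root, and the quotas $q_{j}$ below mirror the distribution of leaves in
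Gebauer's trees \cite{G08, G12}. Lengthening only those clauses that are still
too short appears in the work of Hoory and Szeider \cite{HS}. Our contribution is
to combine these ideas in such a way that no tree has to be analysed and all
rounding is handled by a single sum.

\medskip
\noindent
\emph{Proof:} The \emph{size} of a clause is the number of its literals, which
always belong to distinct variables. We only consider clauses of size between $1$
and $k$, and we call those of size less than $k$ \emph{short}. Let
$s = 4 \cdot \frac{2^{k}}{k}$ and $q_{j} = \frac{2^{j+1}}{k}$, so that
\begin{equation} \label{eq:quota}
2q_{j-1} = q_{j} \qquad \text{and} \qquad q_{1} + \ldots + q_{k} < s.
\end{equation}
A formula is \emph{sparse} if
\begin{itemize}
\item no variable occurs in more than $s$ clauses, and
\item for each $j < k$ there are at most $q_{j}$ clauses of size $j$.
\end{itemize}
We are looking for an unsatisfiable sparse formula without short clauses. The
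next lemma supplies the starting point.

\begin{lemm} \label{lemm:start}
Some unsatisfiable formula has at most $q_{j}$ clauses of size $j$ for each
$j = 1, \ldots, k$, and no other clauses.
\end{lemm}
Let us deduce the theorem from the lemma. By (\ref{eq:quota}) the formula of
Lemma \ref{lemm:start} has fewer than $s$ clauses altogether, so it is sparse.

Given any unsatisfiable sparse formula $\cF$, we \emph{double} it as follows.
Take a copy $\cF'$ of $\cF$ on new variables, and one more new variable $y$. Add
the literal $y$ to each short clause of $\cF$ and the literal $\bar{y}$ to each
short clause of $\cF'$. Let $\cG$ be the conjunction of the two formulas
obtained.

Then $\cG$ is unsatisfiable: a satisfying assignment would satisfy $\cF$ if it
sets $y$ to FALSE, and $\cF'$ if it sets $y$ to TRUE. Moreover, $\cG$ is sparse.
Its short clauses of size $j$ come from the clauses of size $j-1$ in $\cF$ and
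$\cF'$, so there are at most $2q_{j-1} = q_{j}$ of them. The variables of $\cF$
and $\cF'$ gain no occurrences, and the number of clauses containing $y$ or
$\bar{y}$ is at most
\[
2(q_{1} + \ldots + q_{k-1}) = q_{2} + \ldots + q_{k} < s.
\]
Each doubling lengthens all short clauses by one. After at most $k-1$ doublings
every clause therefore has size exactly $k$, and we have an unsatisfiable
$(k,s)$-CNF. $\Box$

\medskip
\noindent
\emph{Proof of Lemma \ref{lemm:start}:} We use the variables
$x_{1}, \ldots, x_{k}$ and begin with no clauses, so that all $2^{k}$ assignments
are satisfying. For $j = 1, \ldots, k$ in this order we perform the following
step $\lfloor q_{j} \rfloor$ times, stopping as soon as the formula is
unsatisfiable.
\begin{quote}
Pick a satisfying assignment $\alpha$, and add the clause of size $j$ on
$x_{1}, \ldots, x_{j}$ that $\alpha$ violates.
\end{quote}
The new clause is violated precisely by the $2^{k-j}$ assignments that agree with
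$\alpha$ on $x_{1}, \ldots, x_{j}$. All of them were satisfying before the step,
because the earlier clauses involve only these $j$ variables. So the step removes
exactly $2^{k-j}$ satisfying assignments. If the formula never became
unsatisfiable, the total number removed would be
\begin{equation} \label{eq:count}
\sum_{j=1}^{k} \lfloor q_{j} \rfloor \, 2^{k-j}
\; \geq \; \sum_{j=1}^{k} \left( \frac{2^{k+1}}{k} - 2^{k-j} \right)
\; = \; 2^{k+1} - (2^{k} - 1) \; > \; 2^{k},
\end{equation}
which is more than the number of all assignments. $\Box$

\medskip
Table \ref{tab:example} follows the construction through for $k = 8$.

\begin{table}[!htb]
\centering
\begin{tabular}{c|cccccc|c}
 & \multicolumn{6}{c|}{number of clauses of size} & occurrences of \\
doublings & 2 & 3 & 4 & 5 & 6 & 7 & the newest $y$ \\ \hline
0 & 1 & 2 & 4 & 8 & 0  & 0  & --  \\
1 & 0 & 2 & 4 & 8 & 16 & 0  & 30  \\
2 & 0 & 0 & 4 & 8 & 16 & 32 & 60  \\
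3 & 0 & 0 & 0 & 8 & 16 & 32 & 120 \\
4 & 0 & 0 & 0 & 0 & 16 & 32 & 112 \\
5 & 0 & 0 & 0 & 0 & 0  & 32 & 96  \\
6 & 0 & 0 & 0 & 0 & 0  & 0  & 64
\end{tabular}
\caption{The short clauses for $k = 8$, where $q_{j} = 2^{j-2}$ and $s = 128$.
The first row is the formula of Lemma \ref{lemm:start}.} \label{tab:example}
\end{table}

\begin{rem}
{\rm The same proof gives the constant $2 + o(1)$. For $k \geq 2$ let
$t = \lceil \log_{2} k \rceil$, and take $q_{j} = c \cdot \frac{2^{j}}{k}$ and
$s = 2c \cdot \frac{2^{k}}{k}$ with $c = \frac{k+1}{k-t} = 1 + o(1)$. Then
(\ref{eq:quota}) still holds, and the terms with $j > t$ on the left of
(\ref{eq:count}) already add up to more than
$(k+1) \frac{2^{k}}{k} - 2^{k-t} \geq 2^{k}$.}
\end{rem}

\begin{thebibliography}{9}

\bibitem{D}
B.~Doerr, European tenure games,
\emph{Theoret. Comput. Sci.} 313 (2004), 339--351.

\bibitem{G08}
H.~Gebauer, Unsatisfiable CNF-formulas, arXiv:0810.1904 (2008).

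\bibitem{G12}
H.~Gebauer, Disproof of the Neighborhood Conjecture with implications to SAT,
\emph{Combinatorica} 32 (2012), 573--587. Section numbers refer to
arXiv:0904.2541.

\bibitem{GST}
H.~Gebauer, T.~Szab\'o and G.~Tardos, The Local Lemma is asymptotically tight for
SAT, \emph{J. ACM} 63(5) (2016); arXiv:1006.0744.

\bibitem{HS}
S.~Hoory and S.~Szeider, A note on unsatisfiable $k$-CNF formulas with few
occurrences per variable, \emph{SIAM J. Discrete Math.} 20 (2006), 523--528.

\bibitem{K}
L.~G.~Kraft, \emph{A device for quantizing, grouping, and coding
amplitude-modulated pulses}, Master's thesis, MIT, 1949.

\bibitem{KST}
J.~Kratochv\'{i}l, P.~Savick\'y and Zs.~Tuza, One more occurrence of variables
makes satisfiability jump from trivial to NP-complete,
\emph{SIAM J. Comput.} 22 (1993), 203--210.

\end{thebibliography}

\end{document}
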